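# Markovian quantization of open optical resonators: The minimal number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** System-and-bath Hamiltonians with finitely many cavity modes, frequency-independent couplings and no antiresonant terms are derived from Maxwell's equations for three-dimensional dielectric resonators of arbitrary shape. On a given frequency band they reproduce the scattering matrix and the quantized electric field throughout the resonator to any accuracy $\delta$. We prove that the least possible number of modes is asymptotic to $(2\kappa/3)\Lambda^3/\ln^2\Lambda$, where $\Lambda=\ln(1/\delta)$. One quarter of this number is necessary and sufficient for the spectral density of the vacuum field. The constant $\kappa$ depends only on the ratio of the band edges and is the same for all resonators. For one-dimensional cavities and layered spheres we also obtain explicit exponential error bounds that do not depend on the quality factors.

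## 1. Introduction

Losses in an optical resonator are usually modelled by coupling a few oscillators to a bath. In the version used in practice the couplings do not depend on frequency [1]. This Markovian form yields Langevin equations with white noise, a Lindblad master equation, and the scattering formula behind random-matrix theories of open systems [2]. Its customary justification requires narrow, well separated resonances.

Viviescas and Hackenbroich [3,4] obtained a system-and-bath Hamiltonian from Maxwell's equations without that restriction, and checked it for a slab, a Fabry–Perot cavity and a disk. Their Hamiltonian has infinitely many cavity modes, frequency-dependent couplings and antiresonant terms. Its mode expansion converges only algebraically. Later exact formulations, quantum [5] and classical [6], retain frequency-dependent couplings. Markovian models have been obtained from quasinormal modes under further approximations [7], from fits at finitely many emitter positions [8,9], and from factorizations of delay networks [10].

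The known results on the size of such models start from a prescribed bath correlation function. Nonnegative rational spectral densities can be realized exactly [11], and polylogarithmically many modes suffice under a feasibility condition [12]. Closest to our work, Xiang et al. [13] used rational approximation theory to find the optimum for the scalar spectrum $1/|\omega|$. To our knowledge, neither a convergence proof nor an optimal mode count has been given for a Markovian model of the whole field of a general resonator. This paper provides both.

We set $c=1$. The resonator has a real symmetric permittivity tensor $\epsilon(\mathbf r)$ that is bounded, uniformly positive, and equal to $1$ for $r\ge R_0$. We assume that no field of nonzero real frequency is confined to a bounded region. Unique continuation guarantees this, for example, for media made of finitely many homogeneous Lipschitz pieces. The field is observed in a ball of radius $R>R_0$, and $\mathcal H$ denotes the space of fields in this ball, with squared norm $\int\mathbf E^*\!\cdot\epsilon\mathbf E$. In terms of the scattering states $f_m$ and their annihilation operators $A_m$, the exact field is [14]

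$$
\mathbf E^{(+)}(\mathbf r,t)=i\sqrt{\hbar/2}\,\sum_m\int_0^\infty d\omega\,e^{-i\omega t}F_m(\omega,\mathbf r)A_m(\omega),\qquad F_m=\sqrt\omega\,f_m .\tag{1}
$$

We regard $f(\omega)$ and $F(\omega)$ as operators from the channel amplitudes into $\mathcal H$. The operator $J=FF^\dagger$ is the vacuum spectral density for all pairs of points in the ball. Its trace is $\omega$ times the integrated density of states that enters the cavity gain factor of [4].

An *$N$-mode model* is a Hamiltonian

$$
\frac H\hbar=\sum_{\lambda,\mu=1}^Nh_{\lambda\mu}a_\lambda^\dagger a_\mu+\sum_m\int_{-\infty}^\infty\! d\omega\,\Big[\omega\, b_m^\dagger(\omega) b_m(\omega)+\sum_{\lambda}\big(W_{\lambda m}a_\lambda^\dagger b_m(\omega)+{\rm H.c.}\big)\Big]\tag{2}
$$

with constant matrices $h=h^\dagger$ and $W$, together with a field operator

$$
\mathbf E_N^{(+)}(\mathbf r)=i\sqrt{\hbar/2}\,\sum_{\lambda=1}^Ne_\lambda(\mathbf r)\,a_\lambda,\qquad e_\lambda\in\mathcal H .\tag{3}
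$$

The model has its own response $F_N(\omega)$ and spectral density $J_N=F_NF_N^\dagger$, given in section 2.

Fix a band $I=[\Omega_1,\Omega_2]$ with $0<\Omega_1<\Omega_2$. Let $N_F(\delta)$ be the least $N$ for which some model has $\|F_N-F\|\le\delta$ throughout $I$, and define $N_J(\delta)$ likewise with $J$. Our main result is that for every resonator, as $\Lambda=\ln(1/\delta)\to\infty$,

$$
N_F(\delta)\sim\frac{2\kappa}{3}\,\frac{\Lambda^3}{\ln^2\Lambda},\qquad N_J(\delta)\sim\frac{\kappa}{6}\,\frac{\Lambda^3}{\ln^2\Lambda}.\tag{4}
$$

Here, with $\mathbf K$ the complete elliptic integral as a function of its modulus,

$$
\kappa=\frac{\mathbf K\big(\sqrt{1-\Omega_1/\Omega_2}\big)}{2\pi\,\mathbf K\big(\sqrt{\Omega_1/\Omega_2}\big)}\le\frac{\ln(16\,\Omega_2/\Omega_1)}{2\pi^2}.\tag{5}
$$

Both counts are attained by models that use only physical channels and that also reproduce the scattering matrix within $\delta$. The lower bounds remain valid if arbitrary further loss channels are admitted. They therefore apply to all coupled Lindblad modes with vacuum reservoirs.

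Section 2 contains the general construction. Section 3 applies it to the one-dimensional cavities of [4], and section 4 proves (4). Section 5 discusses the scope of the results. Three calculations are deferred to appendices.

## 2. Markovian system-and-bath quantization

Let $\omega_0$ be the centre of the band and $\Delta$ its half-width. The degree of a rational matrix always means its McMillan degree.

### 2.1. Response of a model

The Heisenberg equations of (2) give $a(t)=\int d\omega\,e^{-i\omega t}g(\omega)A(\omega)$, where $A$ is the incoming field and

$$
g(\omega)=(\omega-h+i\pi WW^\dagger)^{-1}W,\qquad F_N=e\,g,\qquad\Theta_N=D\,(1-2\pi iW^\dagger g).\tag{6}
$$

Here $e=(e_1,\dots,e_N)$, $\Theta_N$ is the scattering matrix, and the constant unitary $D$ fixes the basis of outgoing channels.

An error bound on $F_N$ controls the field at all times. If $\|F_N-F\|\le\delta$ on $I$, and a state $\Psi$ has on average $\bar n$ photons, all in the band, then (1) and (6) give

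$$
\big\|\langle v,\mathbf E^{(+)}(t)-\mathbf E_N^{(+)}(t)\rangle\Psi\big\|\le\delta\,\|v\|\sqrt{\hbar\Delta\bar n}\qquad(v\in\mathcal H,\ t\in\mathbb R).
$$

We shall specify models through their response. Call a rational $M\times M$ matrix *inner* if it has no poles in the closed upper half plane and is unitary on the real axis. Every inner matrix $\hat\Theta$ of degree $N$ has the form (6), with $N$ damped modes [15]. The rows of $g$ are then an orthonormal basis of $H^2\ominus H^2\hat\Theta$, where $H^2$ is the Hardy space of row vectors. This gives the following realization rule.

**(R)** Let $\hat F$ be a rational row of $M$ functions with values in $\mathcal H$. Suppose that $\hat F$ vanishes at infinity and has no poles in the closed upper half plane, and that $\hat F\hat\Theta^{-1}$ has none in the closed lower half plane. Then an $N$-mode model has $\Theta_N=\hat\Theta$ and $F_N=\hat F$. Its mode functions are $e=\int\hat Fg^\dagger d\omega$, and $ee^\dagger=\int\hat F\hat F^\dagger d\omega$.

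### 2.2. Reduction to finitely many modes

Consider a resonator with $M$ channels. Fix $T>\Delta$, and put $\theta=\Delta/T$ and $I_T=[\omega_0-T,\omega_0+T]$. Suppose that the scattering matrix $\Theta$ is analytic near $I_T$. Suppose also that there is a map $x(\omega)$ from $\mathbb C^M$ into a Hilbert space, analytic near $I$, such that

$$
1-\Theta(z)^\dagger\Theta(\tilde z)=-2\pi i\,(\tilde z-\bar z)\,x(z)^\dagger x(\tilde z),\qquad f=\sqrt2\,\Pi x ,\tag{7}
$$

where $\Pi$ is the orthogonal projection onto $\mathcal H$. The vector $x$ is the internal state of the resonator, and (7) is its energy balance in the form familiar from Lax–Phillips theory [16]. Let $2\pi\mathcal N(T)$ be the increase of $\arg\det\Theta$ across $I_T$. Thus $\mathcal N(T)$ is the Friedel count of states in this window.

We prove in appendix A that for every $n\ge1$ there is a model with

$$
N\le\mathcal N(T)+M(n+1)\tag{8}
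$$

modes, and with mode functions $e_0$ of norm $\|e_0\|\le\sqrt2$, such that $f_N=e_0g$ and $\Theta_N$ obey

$$
\|\Theta_N-\Theta\|\le\frac{8\,\theta^{2n+1}}{1-\theta},\qquad\|f_N-f\|\le\frac{4\,\theta^{2n+1}}{1-\theta}\,\|f\|+\frac{4\,\theta^n}{(1-\theta)\sqrt{\pi T}}\tag{9}
$$

at every frequency in $I$. No resonance width appears in these bounds.

A term like the first one in (8) is unavoidable. The phase of $\det\Theta_N$ increases monotonically, by at most $2\pi N$ over the real axis. If $\|\Theta_N-\Theta\|\le1$ on $I$, the eigenphases of $\Theta^{-1}\Theta_N$ stay within $\pm\pi/3$, and so $N\ge\mathcal N(\Delta)-M/3$.

### 2.3. The vacuum amplitude

The quantized field (1) contains $F=\sqrt\omega f$, so we must also approximate the square root. Given *nodes* $t_1,\dots,t_k$, write $p(t)=\prod_j(t_j+t)=p_e(t^2)+t\,p_o(t^2)$ and define

$$
s(\omega)=\frac{p_e(\omega)}{p_o(\omega)}=\sqrt\omega\;\frac{1+\zeta(\sqrt\omega)}{1-\zeta(\sqrt\omega)},\qquad\zeta(t)=\prod_j\frac{t_j-t}{t_j+t}.\tag{10}
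$$

We use two classical results.

**(Z)** For every $k$ there are $k$ nodes in $[\sqrt{\Omega_1},\sqrt{\Omega_2}]$, the Zolotarev nodes, with $|\zeta|\le2e^{-k/(2\kappa)}$ on that interval [17,18].

**(G)** If $E,E'$ are disjoint closed intervals of the extended real line and $r$ is rational of degree at most $k$, then $\sup_E|r|\ge e^{-k/{\rm cap}(E,E')}\inf_{E'}|r|$, where cap is the condenser capacity [19].

The interval $[\sqrt{\Omega_1},\sqrt{\Omega_2}]$ and its mirror image have capacity $\kappa$ [18]. The map $\omega=t^2$ takes one half of this symmetric condenser onto $(I,[-\infty,0])$, which therefore has capacity $2\kappa$.

Now let $s$ be built from $2\nu$ Zolotarev nodes, with $e^{-\nu/\kappa}\le1/4$. For $\gamma>0$ set

$$
s_\gamma=\frac{\omega+i\gamma s}{s+i\gamma},\qquad B_\gamma=\frac{s-i\gamma}{s+i\gamma}.
$$

Appendix B shows that the pair $(B_\gamma\Theta_N,\ s_\gamma f_N)$ satisfies (R). The resulting model has at most

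$$
\mathcal N(T)+M(n+\nu+1)\ \text{ modes, and }\ |s_\gamma/\sqrt\omega-1|\le8e^{-\nu/\kappa}\ \text{ on }I.\tag{11}
$$

The scalar phase $B_\gamma$ does not depend on the resonator, and it tends to $1$ on $I$ as $\gamma\to0$. Alternatively, one may keep this known phase and take $\gamma=\sum_jt_j$. The mode functions then obey $\|e\|\le6\nu\sqrt{\Omega_2}$.

## 3. One dimensional cavities

Let a perfect mirror sit at $y=-l$, with arbitrary lossless layers in $-l<y\le0$ and vacuum beyond. A thin mirror at $y=0$ contributes $\eta\,\delta(y)$ to $\epsilon$. The scattering state solves $f''+\omega^2\epsilon f=0$ and equals $(e^{-i\omega y}+\Theta e^{i\omega y})/\sqrt{2\pi}$ for $y>0$.

Put $\mathsf H=f'/(i\omega)$ and $x=(f,\mathsf H)/\sqrt2$, taken in $L^2(\epsilon\,dy)\oplus L^2(dy)$ over the cavity. For solutions at frequencies $z$ and $\tilde z$,

$$
\frac d{dy}\big(\bar f\,\tilde{\mathsf H}+\bar{\mathsf H}\tilde f\big)=i(\tilde z-\bar z)\big(\epsilon\bar f\tilde f+\bar{\mathsf H}\tilde{\mathsf H}\big).
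$$

Integration from $-l$ to $0_+$ gives (7) with $M=1$, so section 2 applies.

For the two cavities of [4] one has $\Theta=(1+iK)/(1-iK)$, where

$$
K=-n_r\cot(n_r\omega l)\quad\text{(slab of index }n_r),\qquad K=\eta\omega-\cot(\omega l)\quad\text{(thin mirror, }n_r=1).
$$

The phase of $\Theta$ grows by $2\pi$ between consecutive poles of $K$. Hence $\mathcal N(T)\le2Tn_rl/\pi+2$. Choosing $T=\Omega_2-\Omega_1$, we obtain a model with

$$
N\le\frac{2n_rl}{\pi}(\Omega_2-\Omega_1)+n+\nu+3\tag{12}
$$

modes. Its errors are of order $4^{-n}$ in the scattering matrix, apart from the phase $B_\gamma$, and of order $2^{-n}+e^{-\nu/\kappa}$ in the field. These bounds hold equally for overlapping and for arbitrarily sharp resonances.

For comparison, the expansion coefficients of [4] fall off as $\lambda^{-2}$ or $\lambda^{-1}$, depending on the boundary condition. Truncation to $N$ modes then leaves a field error of order $N^{-3/2}$ or $N^{-1/2}$.

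## 4. Three dimensional dielectric

We fix $T\ge2\Delta$ and send it to infinity only at the end. The letter $C$ denotes constants that may depend on the resonator, $R$, the band and $T$, but not on $\delta$ or on the multipole order. Constants implied by $O(\cdot)$ follow the same rule.

### 4.1. Scattering states

The channels $m$ are the TE and TM multipoles. Each order $\ell\ge1$ carries $2(2\ell+1)$ of them. Let $\mathcal Y$ be a real spherical harmonic and $\boldsymbol{\mathcal X}=\hat{\mathbf r}\times\nabla_\Omega\mathcal Y/\sqrt{\ell(\ell+1)}$. A radial function $w$ defines the TE wave $w(\omega r)\boldsymbol{\mathcal X}/r$ and the TM wave $\omega^{-1}\nabla\times[w(\omega r)\boldsymbol{\mathcal X}/r]$.

The choice $w=\psi_\ell(y)=yj_\ell(y)$ gives the regular waves $U_m$, and $w=\xi_\ell(y)=yh^{(1)}_\ell(y)$ gives the outgoing waves. The series for these functions show that

$$
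|\psi_\ell(y)|\le\frac{|y|^{\ell+1}e^{|y|}}{(2\ell+1)!!},\qquad|\xi_\ell(y)|\le\frac{(2\ell-1)!!\,e^{2|y|}}{|y|^\ell}.\tag{13}
$$

In particular $\|U_m(\omega)\|\le(C|\omega|/\ell)^\ell$ on bounded sets of complex frequencies.

Let $\chi=\epsilon-1$, and let $G_0(\omega)$ be convolution with $(\omega^2+\nabla\nabla\cdot)\,e^{i\omega r}/4\pi r$, restricted to the ball. An incident wave $U$ produces the total field $\mathcal RU$, where $\mathcal R=(1-G_0\chi)^{-1}$.

The operator $\mathcal R$ is meromorphic in $\omega$. Indeed, $G_0$ is entire, $G_0(\omega)-G_0(0)$ is compact, and $-G_0(0)$ is the longitudinal projection $P_\parallel$. The operator $1+P_\parallel\chi=(1-P_\parallel)+P_\parallel\epsilon$ is block triangular with positive definite diagonal blocks, and hence invertible. The analytic Fredholm theorem therefore applies, and $\omega=0$ is not a pole. By Rellich's lemma [20], any other real pole would give a confined field, which we have excluded.

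For an incident wave $\sum\alpha_mU_m$, the radial functions outside $R_0$ are $\alpha_m\psi_\ell+\beta_m\xi_\ell$. The multipole expansion of $G_0$ gives $\beta=\tau\alpha$, with

$$
\tau_{mm'}=i\omega\int U_m\cdot\chi\mathcal RU_{m'},\qquad S=1+2\tau .
$$

We refer the incoming amplitudes $u$ to the sphere $r=R$ by setting $\alpha=\sqrt{2/\pi}\,e^{i\omega R}u$. Then

$$
f_m=\sqrt{2/\pi}\,e^{i\omega R}\,\mathcal RU_m,\qquad\Theta=e^{2i\omega R}S .\tag{14}
$$

### 4.2. Reduction to finitely many channels

Let $P$ project onto the $M=2L(L+2)$ channels with $\ell\le L$, and let $Q=1-P$. Simply discarding the other channels would destroy unitarity and the balance (7). We close them losslessly instead.

Fix an integer $j>(\omega_0+T)R$. Then $\psi_j(\omega R)$ has no zero near $I_T$, except possibly $\omega=0$. For $\ell>L\ge2j$ impose

$$
\alpha_m=\rho\,\beta_m,\qquad\rho=-\xi_j(\omega R)/\psi_j(\omega R).\tag{15}
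$$

Take a fixed complex neighbourhood of $I_T$ free of poles of $\mathcal R$. There we have

$$
|\rho|\le C|\omega|^{-2j-1},\qquad|\tau_{mm'}|\le C|\omega|\,(C|\omega|/\ell)^\ell\,(C|\omega|/\ell')^{\ell'}.
$$

So $\rho Q\tau$ is analytic in this neighbourhood, with norm at most $(C/L)^L$. For large $L$, condition (15) has the solution

$$
Q\alpha=\mathcal A\,P\alpha,\qquad\mathcal A=(1-\rho Q\tau Q)^{-1}\rho Q\tau P .
$$

This defines a resonator with $M$ channels:

$$
\Theta^L=e^{2i\omega R}\big[P+2P\tau(P+\mathcal A)\big],\qquad f^L=f\,(P+\mathcal A).
$$

On $I$ it satisfies

$$
\big\|(e^{-2i\omega R}\Theta^L\oplus Q)-S\big\|+\|f^L-f\|\le(C/L)^L .\tag{16}
$$

Appendix C shows that it obeys (7) exactly. Moreover, $\Theta^L$ is bounded near $I_T$ uniformly in $L$. Cauchy's estimate then bounds its derivative, and so $\mathcal N(T)\le CM$.

For a radially layered sphere the channels decouple and no closure is needed. Each multipole then obeys (9) and (11) with $M=1$, however sharp its whispering-gallery resonances are.

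### 4.3. Construction of the Hamiltonian

We treat both parts of (4) together, with $\sigma=1$ for $F$ and $\sigma=2$ for $J$. Choose

$$
L=\lceil3\Lambda/\ln\Lambda\rceil,\qquad n=\lceil2\Lambda/\ln(1/\theta)\rceil .
$$

Sections 2.2 and 4.2 give a model $(\Theta_1,f_1)$ with at most $M(n+C)$ modes, which reproduces $P\Theta P$ and $f$ on $I$ up to $O(\delta^2)$. It remains to supply the factor $\sqrt\omega$. High multipoles barely penetrate the ball, so they need this factor only to low accuracy.

Let $q$ be the real polynomial whose zeros are the poles of $\mathcal R$ in the disc $|\omega-\omega_0|\le T$, counted with their orders, together with their conjugates. In this disc $qf_m$ is analytic and bounded by $(C/\ell)^\ell$. Its Taylor polynomial $\hat f_m$ of degree less than $n$ about $\omega_0$ therefore obeys

$$
\|\hat f_m/q-f_m\|\le\delta^2(C/\ell)^\ell\quad\text{on }I .
$$

Define $s_*$ by (10), taking as nodes $\sqrt{\omega_0}$ and the principal square roots of the zeros of $q$. Define $s_m$ by adding $2\nu_\ell$ Zolotarev nodes to these, where

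$$
\nu_\ell=\big\lceil\kappa\,(\Lambda-\sigma\ell\ln\ell+C'\ell)_+\big\rceil ,\tag{17}
$$

and the constant $C'$ is fixed below. These functions have the following properties.

- Each node set has an odd number of elements, so $s_*$ and $s_m$ are bounded at infinity.
- Each node set lies in the right half plane and is closed under conjugation. Hence $|\zeta(t)|=1$ only for imaginary $t$, and $p_o(0)>0$. All zeros of the denominators $p_o^*$ and $p_o^{(m)}$ are therefore negative.
- Both functions interpolate $\sqrt\omega$ at the zeros of $q$, with multiplicity. So $(s_m-s_*)/q$ has no poles there.
- On $I$, the node $\sqrt{\omega_0}$ keeps $|\zeta|$ away from $1$. By (Z), $|s_m-\sqrt\omega|\le Ce^{-\nu_\ell/\kappa}$.

Consequently, with sums over the channels $\ell\le L$,

$$
F^\sharp:=s_*f_1+\sum_m\frac{s_m-s_*}{q}\,\hat f_m\langle m|=\sum_ms_mf_m\langle m|+O(\delta^2)\quad\text{on }I .\tag{18}
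$$

For $\sigma=1$ this differs from $F$ by $\sum_m(s_m-\sqrt\omega)f_m\langle m|+O(\delta^2)$. For $\sigma=2$, the product $F^\sharp F^{\sharp\dagger}$ differs from $J$ by $\sum_m(s_m^2-\omega)f_mf_m^\dagger+O(\delta^2)$. In both cases the sum has norm at most

$$
C\sum_m(C/\ell)^{\sigma\ell}e^{-\nu_\ell/\kappa}\le C\delta\sum_mC^{\sigma\ell}e^{-C'\ell}\le\delta/2 ,
$$

once $C'$ is large enough.

To realize $F^\sharp$ we move its real poles slightly into the lower half plane. For small $\gamma>0$ put

$$
d_m=p_o^{(m)}p_o^*\,(1+\gamma\omega)^n,\qquad\Xi_m=\frac{(s_m-s_*)\,\hat f_m}{q\,(1+\gamma\omega)^n}.
$$

Then $\Xi_m$ is a polynomial divided by $d_m$, and it vanishes at infinity. Introduce the inner functions

$$
B={\rm diag}\,\frac{d_m(\omega-i\gamma)}{d_m(\omega+i\gamma)},\qquad B_*=\frac{p_o^*(\omega-i\gamma)}{p_o^*(\omega+i\gamma)},
$$

and set

$$
\hat\Theta=B_*\Theta_1B,\qquad\hat F=s_*(\omega+i\gamma)\,f_1B+\sum_m\Xi_m(\omega+i\gamma)\langle m| .\tag{19}
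$$

All poles of $\hat F$ lie in the lower half plane, and $\hat F$ vanishes at infinity. Furthermore,

$$
\hat F\hat\Theta^{-1}=\frac{s_*(\omega+i\gamma)}{B_*}\,f_1\Theta_1^{-1}+\sum_m\frac{\Xi_m(\omega+i\gamma)}{B_{mm}}\,\langle m|\,\Theta_1^{-1}B_*^{-1},
$$

and each factor on the right has its poles in the upper half plane. So (R) applies. As $\gamma\to0$, we have $\hat\Theta\to\Theta_1$ and $\hat F\to F^\sharp$ uniformly on $I$. For small $\delta$ and sufficiently small $\gamma$, the model thus has the required accuracy in $F$ or $J$, and also

$$
\big\|(e^{-2i\omega R}\Theta_N\oplus Q)-S\big\|\le\delta\quad\text{on }I.
$$

Its number of modes is the degree of $\hat\Theta$, so

$$
N\le\sum_m\nu_\ell+M(2n+C).\tag{20}
$$

Put $\ell_*=\Lambda/(\sigma\ln\Lambda)$. For any fixed $C'$,

$$
\sum_\ell2(2\ell+1)(\Lambda-\sigma\ell\ln\ell+C'\ell)_+\sim\int_0^{\ell_*}4\ell\Lambda\Big(1-\frac\ell{\ell_*}\Big)d\ell=\frac2{3\sigma^2}\frac{\Lambda^3}{\ln^2\Lambda}.\tag{21}
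$$

The last term of (20) is asymptotic to $[72/\ln(1/\theta)]\,\Lambda^3/\ln^2\Lambda$. Letting first $\delta\to0$ and then $T\to\infty$ proves the upper bounds in (4).

### 4.4. Lower bound on the number of modes

The lower bound rests on the fact that the incoming amplitudes can be read off in the vacuum shell $R_0<r<R$, whatever lies inside.

For $\mathbf E\in\mathcal H$ define a radial function $w_m(r)$ as follows. For a TE channel it is $r$ times the angular projection of $\mathbf E$ onto $\boldsymbol{\mathcal X}$. For a TM channel it is $-\omega r^2/\sqrt{\ell(\ell+1)}$ times the projection of $\hat{\mathbf r}\cdot\mathbf E$ onto $\mathcal Y$. For a scattering state, $w_m=\alpha_m\psi_\ell+\beta_m\xi_\ell$ in the shell.

Let $\vartheta(r)$ be smooth, equal to $0$ near $R_0$ and to $1$ near $R$, and define

$$
\varphi_m(\omega)\mathbf E=\sqrt{\frac\pi2}\,\frac{e^{-i\omega R}}{i\omega}\int_{R_0}^R\big[\vartheta''\xi_\ell(\omega r)+2\omega\vartheta'\xi_\ell'(\omega r)\big]w_m(r)\,dr .
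$$

For a scattering state, Green's formula and the Wronskian $\xi_\ell'\psi_\ell-\xi_\ell\psi_\ell'=i$ reduce the integral to $i\omega\alpha_m$. Hence

$$
\varphi_m(\omega)f_{m'}(\omega)=\delta_{mm'} .\tag{22}
$$

By (13), $\omega^{\ell+1}\varphi_m$ is entire and bounded by $(C\ell)^\ell$ for $|\omega-\omega_0|\le T$. Replace this entire function by its Taylor polynomial of degree less than $n$, now with $n=\lceil\Lambda/\ln(1/\theta)\rceil$. The resulting rational functionals $\tilde\varphi_m$ obey

$$
\|\tilde\varphi_m\|\le(C\ell)^\ell,\qquad\|\tilde\varphi_m-\varphi_m\|\le\delta\,(C\ell)^\ell\quad\text{on }I.\tag{23}
$$

Fix $0<y<1$, put $L=\lfloor y\ell_*\rfloor$, and stack the $M$ functionals with $\ell\le L$ into an operator $\tilde\varphi$. For any $N$-mode model, $\tilde\varphi F_N$ is a rational matrix of degree at most

$$
N'=N+M(n+L+1).
$$

We use the standard fact that all minors of a rational matrix of degree $N'$ can be written over one common denominator, with numerators and denominator of degree at most $N'$ [21].

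*The field.* Suppose that $\|F_N-F\|\le\delta$ on $I$, and let $Z=\tilde\varphi F_NP$. By (22) and (23), $Z=\sqrt\omega\,(1+\mathcal D)$ on $I$, where row $m$ of $\mathcal D$ has norm at most $\eta_m=\delta(C\ell)^\ell$. Since $y<1$, we have $\|\mathcal D\|\le1$ for small $\delta$. The function

$$
r(t)=\frac{\det\big(Z(t^2)-t\big)}{\det\big(Z(t^2)+t\big)}
$$

is rational of degree at most $2N'+M$ and satisfies $r(-t)=1/r(t)$.

On $[\sqrt{\Omega_1},\sqrt{\Omega_2}]$ it equals $\det\mathcal D/\det(2+\mathcal D)$. Hadamard's inequality gives $|r|\le\prod\eta_m$ there, so $|r|\ge1/\prod\eta_m$ on the mirror interval. By (G), $(\prod\eta_m)^2\ge e^{-(2N'+M)/\kappa}$. That is,

$$
N'+M/2\ge\kappa\sum_m\big[\Lambda-\ell\ln(C\ell)\big].\tag{24}
$$

*The spectral density.* Suppose instead that $\|J_N-J\|\le\delta$ on $I$. The matrix $G=\tilde\varphi J_N\tilde\varphi^\dagger$ extends from the real axis to a rational matrix of degree at most $2N'$. It is positive semidefinite at all real frequencies, including negative ones. Therefore

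$$
r(\omega)=\det\big(1-G(\omega)/\omega\big),
$$

which has degree at most $2N'+M$, satisfies $r\ge1$ for $\omega<0$.

By (22) and (23), the $(m,m')$ entry of $1-G/\omega$ is at most $\delta(C\ell)^\ell(C\ell')^{\ell'}$ in modulus on $I$. After rescaling rows and columns, Hadamard's inequality gives $|r|\le M^{M/2}\prod_m\delta(C\ell)^{2\ell}$ on $I$. Applying (G) with capacity $2\kappa$, we find

$$
N'+M/2\ge\kappa\sum_m\big[\Lambda-2\ell\ln(C\ell)\big]-\frac\kappa2M\ln M .\tag{25}
$$

The sums in (24) and (25) are asymptotic to the integral in (21), cut off at $y\ell_*$. The remaining terms, including $N'-N$, total at most $[2/\ln(1/\theta)+o(1)]\,\Lambda^3/\ln^2\Lambda$. We let $\delta\to0$, then $T\to\infty$ and $y\to1$. This gives the lower bounds and completes the proof of (4).

## 5. Conclusion

On a finite band, the Markovian Hamiltonian (2) describes every resonator of the class considered to arbitrary accuracy, whether or not its resonances overlap. The number of modes required has a sharp asymptotic form that contains no property of the resonator. The leading cost comes from the vacuum amplitude $\sqrt\omega$. The classical model $(\Theta_1,f_1)$ of section 4.3, which omits this factor, needs only $o(\Lambda^3/\ln^2\Lambda)$ modes.

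The results have three limitations.

First, (4) is asymptotic, and its lower-order terms do depend on the resonator. At moderate accuracy the bounds (8)–(12) are more informative.

Second, nothing is asserted outside the band, so level shifts of emitters caused by distant frequencies are not controlled. The optimal models (19) contain weakly damped modes of negative frequency, whose mode functions may be large. One can avoid large mode functions by applying section 2.3 directly to $\Theta^L$, with $L\sim\Lambda/\ln\Lambda$ and $\nu=\kappa\Lambda+O(1)$. This gives $\|e\|=O(\Lambda\sqrt{\Omega_2})$ with asymptotically $3N_F$ modes, at the price of the known phase $B_\gamma$.

Third, absorbing media and two-dimensional resonators such as the disk of [4] are not covered. In two dimensions the recursion of appendix C does not end in plane waves.

## Appendix A. Truncation of the reaction matrix

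We prove (8) and (9). The proof combines the reaction matrix of Wigner and Eisenbud [22] with Padé–Lanczos reduction [23] of its distant levels.

Choose a unitary $D$ such that $1+D^{-1}\Theta(\omega_0)$ is invertible, and define $K$ and $X$ by

$$
c=(1-iK)^{-1},\qquad\Theta=D(2c-1),\qquad x=Xc .
$$

Then (7) becomes

$$
K(\tilde z)-K(z)^\dagger=\pi(\tilde z-\bar z)\,X(z)^\dagger X(\tilde z).\tag{A.1}
$$

**Spectral representation.** Write $\varpi=\omega-\omega_0$ and $X=\sum_k\varpi^kX_k$. By (A.1), $X_k^\dagger X_{k'}$ depends only on $k+k'$. Hence $YX_ku=X_{k+1}u$ defines a symmetric operator on the span of the vectors $X_ku$.

This operator is bounded. Symmetry gives $\|Yv\|\le\|Y^kv\|^{1/k}$ for unit vectors $v$, and Cauchy's estimate for the $X_k$ bounds the limit superior of the right side independently of $v$. So $Y$ is self-adjoint on the closed span, and

$$
X=(1-\varpi Y)^{-1}X_0,\qquad K=K(\omega_0)+\pi\varpi\,X_0^\dagger(1-\varpi Y)^{-1}X_0 .\tag{A.2}
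$$

It follows that ${\rm Im}\,K\ge0$ in the upper half plane, and that $\Theta$ continues to a contraction there.

**Choice of $D$.** We now choose $D$ again and repeat the construction. By polar decomposition we can arrange $D^{-1}\Theta(\omega_0+iT)=e^{i\phi}\mathcal P$ with $0\le\mathcal P\le1$. We pick $|\phi|\le\pi/2$ so as to preserve the invertibility at $\omega_0$. Then

$$
{\rm Im}\,K(\omega_0+iT)=(1-\mathcal P^2)\,|1+e^{i\phi}\mathcal P|^{-2}\le1 .
$$

By (A.2) the left side equals $\pi TX_0^\dagger(1+T^2Y^2)^{-1}X_0$. The component $X_{\rm far}$ of $X_0$ in the spectral subspace $|Y|\le1/T$ therefore obeys

$$
\|X_{\rm far}\|^2\le2/(\pi T).\tag{A.3}
$$

**Near levels.** The matrix $K$ is meromorphic near $I_T$ and Hermitian on it, and $X_0$ is cyclic for $Y$. So the spectrum with $|Y|>1/T$ consists of eigenvalues, one for each pole of $K$ inside $I_T$. Their multiplicities are the ranks of the residues.

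Since $(1+D^{-1}\Theta)(1-iK)=2$, each rank is at most the number of eigenphases of $D^{-1}\Theta$ equal to $\pi$ at the pole. The $M$ eigenphases are analytic, and they are nondecreasing because $K'\ge0$. Together they pass through $\pi$ at most $\mathcal N(T)+M$ times.

**Truncation.** Let $V$ be spanned by these eigenvectors and by the vectors $Y^kX_{\rm far}u$ with $k<n$. Its dimension obeys (8). Define $X_N$ and $K_N$ by (A.2), with $Y$ replaced by its compression $Y_V$ to $V$. Define $c_N,\Theta_N,x_N$ from them as above.

The matrix $\Theta_N$ is inner, of degree at most $\dim V$, and the pair $(\Theta_N,x_N)$ satisfies the first identity in (7). Direct substitution shows that the function $g$ of the corresponding model satisfies the same identity. Hence $x_N=\iota g$ for an isometry $\iota$, and we take $e_0=\sqrt2\,\Pi\iota$.

**Errors.** The near levels cancel in $X-X_N$ and in $K-K_N$. For the far part, $Y_V^kX_{\rm far}=Y^kX_{\rm far}$ when $k<n$, and the moments $X_{\rm far}^\dagger Y^kX_{\rm far}$ are preserved when $k<2n$. Summing the geometric series and using (A.3), we obtain on $I$

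$$
\|X-X_N\|\le\frac{2\theta^n}{1-\theta}\sqrt{\frac2{\pi T}},\qquad\|K-K_N\|\le\frac{4\theta^{2n+1}}{1-\theta}.
$$

On the real axis $\|c\|\le1$ and $\|c_N\|\le1$. The identities

$$
\Theta-\Theta_N=2iDc\,(K-K_N)\,c_N,\qquad x-x_N=(X-X_N)\,c_N+ix\,(K-K_N)\,c_N
$$

now give (9). At the poles of $K$ the bounds hold by continuity.

## Appendix B. Rational approximation of the vacuum amplitude

Adding a node $t_j$ changes $s$ into $(t_js+\omega)/(s+t_j)$. For positive nodes and ${\rm Im}\,\omega>0$, induction from $s=t_1$ gives $0\le\arg s\le\arg\omega$. Hence $B_\gamma$ is inner, of degree $\nu$.

The function $s_\gamma$ is bounded at infinity and has its poles in the lower half plane, while $s_\gamma/B_\gamma$ has its poles in the upper half plane. The conditions of (R) therefore carry over from $(\Theta_N,f_N)$ to $(B_\gamma\Theta_N,s_\gamma f_N)$.

Next, $s_\gamma$ is the function (10) with the additional node $i\gamma$. This node leaves $|\zeta|$ unchanged for real $t$. So $|s_\gamma/\sqrt\omega-1|\le2|\zeta|/(1-|\zeta|)$, and (Z) gives (11).

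Finally, take $\gamma=\sum t_j\le2\nu\sqrt{\Omega_2}$. For real $\omega$,

$$
|s_\gamma|^2\le\gamma^2+\frac{\omega^2}{s^2+\gamma^2}.
$$

For $|\omega|\le\gamma^2$ the right side is at most $2\gamma^2$. For $|\omega|>\gamma^2$ we use $s=t\coth\sum_j{\rm artanh}(t_j/t)$, with $t^2=\omega$.

- If $t$ is real, subadditivity of $\tanh$ gives $s\ge\omega/\gamma$.
- If $t$ is imaginary, then $|s|=|t|\cot\phi$ with $0<\phi\le\gamma/|t|<1$, so $|s|\ge|\omega|\cot(1)/\gamma$.

Thus $|s_\gamma|\le2\gamma$ on the whole real axis. Rule (R) then gives $\|e\|\le2\gamma\|e_0\|\le6\nu\sqrt{\Omega_2}$.

## Appendix C. Energy balance for spherical waves

We verify (7) for $\Theta^L$. The energy stored outside the ball is represented by the ladder network of Chu [24], and (15) terminates this ladder without loss.

Take two solutions of the closed problem, at frequencies $z$ and $\tilde z$ near $I$, with $\mathbf H=\nabla\times\mathbf E/(iz)$ and likewise for $\tilde{\mathbf H}$. In channel $m$ put $w_k=\alpha_m\psi_k(zR)+\beta_m\xi_k(zR)$ for $-1\le k\le\ell$, and define $\tilde w_k$ in the same way. Maxwell's equations give

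$$
\nabla\cdot(\mathbf E^*\times\tilde{\mathbf H}+\tilde{\mathbf E}\times\mathbf H^*)=i(\tilde z-\bar z)\,(\mathbf E^*\!\cdot\epsilon\tilde{\mathbf E}+\mathbf H^*\!\cdot\tilde{\mathbf H}).
$$

On the sphere, the tangential parts of $(R\mathbf E,R\mathbf H)$ are $(w_\ell\boldsymbol{\mathcal X},\,-iw_\ell'\,\hat{\mathbf r}\times\boldsymbol{\mathcal X})$ for TE waves and $(w_\ell'\,\hat{\mathbf r}\times\boldsymbol{\mathcal X},\,-iw_\ell\boldsymbol{\mathcal X})$ for TM waves. Primes denote derivatives with respect to the argument. Integration over the ball yields

$$
\sum_m(\bar w_\ell\tilde w_\ell'-\bar w_\ell'\tilde w_\ell)=-(\tilde z-\bar z)\int(\mathbf E^*\!\cdot\epsilon\tilde{\mathbf E}+\mathbf H^*\!\cdot\tilde{\mathbf H}).\tag{C.1}
$$

The Bessel recurrences are $w_\ell'=w_{\ell-1}-\ell w_\ell/(zR)$ and $w_{k+1}+w_{k-1}=(2k+1)w_k/(zR)$. With $\Phi_k=\bar w_k\tilde w_{k-1}-\bar w_{k-1}\tilde w_k$, they give for any $0\le k_0\le\ell$

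$$
\bar w_\ell\tilde w_\ell'-\bar w_\ell'\tilde w_\ell=\Phi_{k_0}+\frac{\tilde z-\bar z}{R\,\bar z\tilde z}\sum_{k=k_0}^\ell c_k\,\bar w_k\tilde w_k ,\tag{C.2}
$$

where $c_k=2k+1$ for $k<\ell$ and $c_\ell=\ell$.

For $\ell>L$ we take $k_0=j$. Condition (15) says that $w_j=\tilde w_j=0$, so $\Phi_j=0$.

For $\ell\le L$ we take $k_0=0$. Here $w_0=i(u-\Theta^Lu)_m/\sqrt{2\pi}$ and $w_{-1}=(u+\Theta^Lu)_m/\sqrt{2\pi}$, and so

$$
\sum_m\Phi_0=-\frac i\pi\,u^\dagger\big[1-\Theta^L(z)^\dagger\Theta^L(\tilde z)\big]\tilde u .
$$

Inserting (C.2) into (C.1) now gives (7), with the state

$$
x(z)u=\frac1{\sqrt2}\Big(\mathbf E,\ \mathbf H,\ \big\{\sqrt{c_k/R}\;w_k/z\big\}_{m,\ k_0\le k\le\ell}\Big).
$$

It remains to check convergence. Since $\chi$ is supported in $r\le R_0$, (13) gives $|\beta_m|\le C\ell^C|zR_0|^\ell\|u\|/(2\ell+1)!!$. With (13) and (15) this yields $|w_k|\le C\ell^C(R_0/R)^\ell\|u\|$ for $\ell>L$ and $k\le\ell$. All sums therefore converge uniformly near $I$, and $x$ is analytic there.

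## References

[1] C W Gardiner and M J Collett, Phys. Rev. A **31**, 3761 (1985).

[2] C Mahaux and H A Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, 1969).

[3] C Viviescas and G Hackenbroich, Phys. Rev. A **67**, 013805 (2003).

[4] C Viviescas and G Hackenbroich, arXiv:quant-ph/0310085.

[5] D Lentrodt and J Evers, Phys. Rev. X **10**, 011008 (2020).

[6] H Zhang and O D Miller, arXiv:2010.08650.

[7] S Franke et al., Phys. Rev. Lett. **122**, 213901 (2019).

[8] I Medina, F J García-Vidal, A I Fernández-Domínguez and J Feist, Phys. Rev. Lett. **126**, 093601 (2021).

[9] M Sánchez-Barquilla, F J García-Vidal, A I Fernández-Domínguez and J Feist, arXiv:2112.10581.

[10] G Tabak and H Mabuchi, arXiv:1510.08942.

[11] K Müller and W T Strunz, arXiv:2604.06466.

[12] Z Huang, G Park, G K-L Chan and L Lin, Phys. Rev. Lett. **136**, 090403 (2026).

[13] Q-A Xiang, Y Liu, X-Y Yang and Y-J Song, arXiv:2608.04539.

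[14] R J Glauber and M Lewenstein, Phys. Rev. A **43**, 467 (1991).

[15] K Glover, Int. J. Control **39**, 1115 (1984).

[16] P D Lax and R S Phillips, *Scattering Theory* (Academic Press, 1967).

[17] N I Akhiezer, *Elements of the Theory of Elliptic Functions* (AMS, 1990).

[18] B Beckermann and A Townsend, arXiv:1609.09494, section 3.

[19] A A Gonchar, Math. USSR Sb. **7**, 623 (1969).

[20] D Colton and R Kress, *Inverse Acoustic and Electromagnetic Scattering Theory* (Springer, 2013).

[21] T Kailath, *Linear Systems* (Prentice-Hall, 1980).

[22] E P Wigner and L Eisenbud, Phys. Rev. **72**, 29 (1947).

[23] P Feldmann and R W Freund, IEEE Trans. Comput.-Aided Des. **14**, 639 (1995).

[24] L J Chu, J. Appl. Phys. **19**, 1163 (1948).
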